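# A short proof of the convergence of Oja's algorithm for streaming k-PCA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Niles-Weed and Ward proved that Oja's algorithm, started at random, nearly matches the offline error bound for $k$-PCA with updates of arbitrary rank. We give a short, self-contained proof. We follow a reference run that sees the same data but starts at the correct subspace. An exact identity writes the error of the actual run as the error of the reference run plus an exponentially small term. The only concentration inequality used is Hoeffding's lemma for a bounded real random variable. The proof also removes the factor $k/\delta^2$ from the burn-in time and bounds the error in Frobenius norm.

## 1. The problem and previous results

Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Fix $1\le k<d$. Let $A_1,A_2,\dots$ be i.i.d. symmetric $d\times d$ matrices. Their mean $\Sigma$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and gap $\rho=\lambda_k-\lambda_{k+1}>0$. As in [HNW], assume that for some $M>0$, almost surely,

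$$
\|P^\top(A_t-\Sigma)\|_F\le M\quad\text{for all }P\in\mathbb R^{d\times k}\text{ with }P^\top P=I. \tag{1}
$$

Let the columns of $V$ be the top $k$ orthonormal eigenvectors of $\Sigma$, and let the columns of $U$ be the remaining ones.

Oja's algorithm [O] draws a standard Gaussian matrix $Z_0\in\mathbb R^{d\times k}$, independent of the data. At step $t$ it multiplies by $Y_t=I+\eta_tA_t$ and orthonormalizes. Its output $Q_T$ is therefore an orthonormal basis of the column space of

$$Z_T=Y_T\cdots Y_1Z_0 .$$

When $V^\top Z_T$ is invertible, put $W_T=U^\top Z_T(V^\top Z_T)^{-1}$. Since $U^\top Q_T=W_TV^\top Q_T$,

$$
\operatorname{dist}(Q_T,V):=\|Q_TQ_T^\top-VV^\top\|=\|U^\top Q_T\|\le\|W_T\|_F .
$$

The theorem we reprove uses the step sizes

$$
\eta_t=\frac{\ell}{\rho T_0}\quad(t\le T_0),\qquad
\eta_t=\frac{\alpha}{\rho(\beta+t-T_0)}\quad(t>T_0). \tag{2}
$$

**Theorem A** ([HNW, Theorem 2.3]). *Let $\delta\in(0,1)$ and $\kappa=\max\{M,\|\Sigma\|,\rho\}/\rho$. Use (2) with $\alpha=8$ and suitable*

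$$
\beta=\Theta\Big(\kappa^2\log\frac{2\kappa k}{\delta}\Big),\qquad
\ell=\Theta\Big(\log\frac{2d}{\delta}\Big),\qquad
T_0=\Theta\Big(\frac{k\kappa^2}{\delta^2}\log^4\frac{2d\kappa}{\delta}\Big).
$$

*Then for each $T>T_0$, with probability at least $1-\delta$,*

$$
\operatorname{dist}(Q_T,V)\le C\kappa\sqrt{\frac{\log(2\kappa k/\delta)}{T-T_0}},
$$

*where $C$ is a universal constant.*

The informal statement in [HNW] writes $M/\rho$ in place of $\kappa$. Its formal version uses $\kappa=1/\bar\rho_k$; see Proposition 4.1 and Theorem 4.2 there. Some dependence on $\|\Sigma\|$ is necessary: adding $cI$ to every $A_t$ leaves $M$ and $\rho$ unchanged, but freezes the iterates as $c\to\infty$. In Corollary 2(b) below, $\|\Sigma\|$ is needed only to set the schedule, and the error bound has the factor $M/\rho$.

**Other results.** Near-optimal rates were first proved by Jain, Jin, Kakade, Netrapalli and Sidford [JJKNS] for $k=1$, and by Allen-Zhu and Li [AL] for rank-one updates. Liang [L] and Xu and Li [XL] obtain sharper rates for rank-one sub-Gaussian data.

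Two recent papers give simpler arguments for related statements.

- Gu, Kumar, Tian and Yang [GKTY] give a second-moment, gap-free analysis for $k=1$.
- Pham, Rinaldo and Sarkar [PRS] reduce $k$-PCA to $1$-PCA by exterior powers. Their theorem is stated for rank-one updates, and its error bound for a single run is polynomial in $1/\delta$.

Neither result implies Theorem A. That theorem is still quoted in its original form in [DS], and I know of no proof of the full statement other than the one in [HNW].

## 2. What is new

We prove a single bound for general step sizes.

**Theorem 1.** *Assume (1). Let $\delta\in(0,1)$, let $\eta_1,\dots,\eta_T>0$, and put $\theta_t=\rho/(400M^2\eta_t)$. Suppose that*

- **(S1)** $\eta_t\|\Sigma\|\le 1/2$ *for* $1\le t\le T$;
- **(S2)** $\eta_{t-1}/\eta_t\le 1+\rho\eta_t/6$ *for* $2\le t\le T$;
- **(S3)** $\sum_{t=1}^Te^{-\theta_t}\le\delta/100$.

*Then with probability at least $1-\delta$, the matrix $W_T$ is defined and*

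$$
\|W_T\|_F\le 20M\sqrt{\frac{\eta_T\log(12/\delta)}{\rho}}
+\Big(\frac{2d}{\delta}\Big)^4\exp\Big(-\frac\rho3\sum_{t=1}^T\eta_t\Big). \tag{3}
$$

**Corollary 2.** *Put $m=400M^2/\rho^2$. Use the step sizes (2), where*

$$
\begin{aligned}
\alpha&\ge8, &\qquad \beta&\ge\alpha\max\Big\{\frac{2\|\Sigma\|}{\rho},\ m\log\frac{200m\alpha}{\delta}\Big\},\\
\ell&\ge12\log\frac{2d}{\delta}, & T_0&\ge\ell\max\Big\{\frac\beta\alpha,\ 2m\log\frac{200m\ell}{\delta}\Big\}.
\end{aligned} \tag{4}
$$

*For each $T=T_0+n$ with $n\ge1$, the following hold with probability at least $1-\delta$.*

*(a)* $\displaystyle \|W_T\|_F\le2\sqrt{\frac{\beta+1}{\beta+n}}$.

*(b) If also $\ell\ge12\log\frac{2d}\delta+\frac32\log\frac{\beta+1}{m}$, then* $\displaystyle \|W_T\|_F\le\frac{40M}{\rho}\sqrt{\frac{\alpha\log(12/\delta)}{T-T_0}}$.

Part (a) contains Theorem A, with the same algorithm and schedule (see Section 4). Part (b) improves on it in two ways:

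- The burn-in can be $T_0=\tilde O(M^2/\rho^2+\|\Sigma\|/\rho)$, where $\tilde O$ hides logarithmic factors. The factor $k/\delta^2$ is gone.
- The error is bounded in Frobenius norm, and its logarithm involves only $\delta$.

**Why the proof is simpler.** The difficulty in Theorem A is the random start. Typically $\|W_0\|\asymp\sqrt{dk}$, and the noise in the recursion for $W_t$ is quadratic in $W_t$. The proof in [HNW] uses:

- moment recursions based on uniform smoothness of Schatten norms;
- separate analyses of the two phases of (2);
- a coupling to a finitely supported law, with the matrix Bernstein inequality and Wedin's theorem;
- an induction over a doubly indexed family of matrix products;
- a separate argument for large $T_0$.

We need none of these, because we never follow the randomly started iterates. We follow a run started at $V$, whose error is small from the outset. That run puts $Y_T\cdots Y_1$ in block triangular form, and $Z_0$ enters only once, in identity (11).

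**Credit for ideas.** The coordinate $W_T$ is used in [AL, HNW], and Lemma 3 below is a variant of their one-step expansions. Studying the matrix product first and exposing $Z_0$ last is the strategy of [JJKNS] for $k=1$. Martingale and exponential-moment arguments like Lemma 4 appear in [BDF, CSWY, HLPR]. Identity (11) is a discrete form of the classical fact that one particular solution linearizes a Riccati equation [R]. The bound on the inverse of a shifted Gaussian matrix is a crude version of one in [SST]. The new step is to use the run started at $V$ as the particular solution, so that local estimates give global convergence. No result from these papers is assumed.

## 3. Proof of Theorem 1

We use **Hoeffding's lemma** [H]: if $\xi$ is a real random variable with $|\xi|\le c$, then $\mathbb Ee^{\theta\xi}\le\exp(\theta\,\mathbb E\xi+\theta^2c^2/2)$ for all real $\theta$.

Work in the eigenbasis of $\Sigma$, so that $V=\binom I0$ and $U=\binom0I$. This changes neither (1) nor the law of $Z_0$. The noise $N_t=A_t-\Sigma$ satisfies

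$$
\|N_t\|\le M,\qquad \|N_tB\|_F\le M\|B\|\quad\text{for all }B\in\mathbb R^{d\times k}. \tag{5}
$$

Indeed, $\|N_tP\|_F\le M$ by (1) and symmetry. Every unit vector is a column of some such $P$, and every $B$ equals $P(P^\top B)$ for some such $P$.

Write $I+\eta_t\Sigma=\operatorname{diag}(a_t,b_t)$, with diagonal blocks of sizes $k$ and $d-k$. By (S1), their diagonal entries lie in $[\frac12,\frac32]$. Put

$$u_t=\rho\eta_t,\qquad \varepsilon_t=10M\eta_t .$$

Then

$$
q_t:=\|b_t\|\,\|a_t^{-1}\|=1-\frac{u_t}{1+\eta_t\lambda_k}\le1-\tfrac23u_t. \tag{6}
$$

Since $\rho\le2\|\Sigma\|$, condition (S1) gives $u_t\le1$. Condition (S3) gives $\theta_t\ge\log100>4.5$. Hence

$$
\theta_t\varepsilon_t^2=u_t/4,\qquad \varepsilon_t^2\le u_t/18<1. \tag{7}
$$

### 3.1 One step near the solution

For $X\in\mathbb R^{(d-k)\times k}$, define

$$
g(X)=\begin{pmatrix}I\\X\end{pmatrix},\qquad
h(X)=\begin{pmatrix}-X&I\end{pmatrix},\qquad
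L(X)=\begin{pmatrix}I&0\\X&I\end{pmatrix}.
$$

The block columns of $L(X)$ are $g(X)$ and $U$. The block rows of $L(X)^{-1}$ are $V^\top$ and $h(X)$. Both $g(X)$ and $h(X)$ have norm $\sqrt{1+\|X\|^2}$.

In the next lemma we fix $t$ and drop it from the notation. The matrix $X'$ represents the result of one Oja step from the column space of $g(X)$, and $\bar X$ represents the result of a noiseless step.

**Lemma 3.** *Fix $X$ with $\|X\|_F\le1$, and put $\bar X=bXa^{-1}$. Then $R=V^\top Yg(X)$ is invertible. With $X'=U^\top Yg(X)R^{-1}$ and $D=h(X')YU$,*

$$
L(X')^{-1}\,Y\,L(X)=\begin{pmatrix}R&*\\0&D\end{pmatrix}. \tag{8}
$$

*Each of the three matrices $\Delta\in\{R^{-1}-a^{-1},\ X'-\bar X,\ D-b\}$ satisfies*

$$\|\Delta\|\le\varepsilon\ \text{ almost surely},\qquad\|\mathbb E\Delta\|\le\varepsilon^2/2 .$$

*For $\Delta=X'-\bar X$, both bounds hold in Frobenius norm.*

*Proof.* Write $g=g(X)$. By (6), $\|\bar X\|_F\le1$, so $\|g\|$ and $\|h(\bar X)\|$ are at most $\sqrt2$. The smallest singular value of $R=a+\eta V^\top Ng$ is at least $\frac12-\frac{\sqrt2}{10}>\frac13$. Thus $\|R^{-1}\|\le3$.

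The lower left block in (8) is $h(X')Yg=U^\top Yg-X'R=0$. The diagonal blocks are $R$ and $D$ by definition.

We have three exact identities:

$$
\begin{aligned}
R^{-1}-a^{-1}&=\big[-\eta\,a^{-1}V^\top Ng\big]\,R^{-1},\\
X'-\bar X&=\big[\eta\,h(\bar X)Ng\big]\,R^{-1},\\
D-b&=h(X')\,\big[\eta NU\big].
\end{aligned}
$$

The first is $R^{-1}-a^{-1}=a^{-1}(a-R)R^{-1}$. The second follows from

$$(X'-\bar X)R=h(\bar X)Yg=(bX-\bar Xa)+\eta\,h(\bar X)Ng$$

and $bX=\bar Xa$. The third follows from $h(X')(I+\eta\Sigma)U=b$.

Each bracket has mean zero. By (5), each has norm at most $2\sqrt2\,\eta M\le\varepsilon/3$, and for the second bracket this holds in Frobenius norm. Since $\|R^{-1}\|\le3$, the first two almost sure bounds follow. In particular $\|X'\|\le2$, so $\|h(X')\|\le3$, which gives the third.

Because the brackets have mean zero, the expectations of the right-hand sides do not change if we replace $R^{-1}$ by $R^{-1}-a^{-1}$ and $h(X')$ by $h(X')-h(\bar X)$. We have just shown that these differences have norm at most $\varepsilon$. So each expectation is at most $\varepsilon^2/3$ in the stated norm. ∎

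### 3.2 The reference run

Set $X_0=0$. For $t=1,\dots,T$, let $(X_t,R_t,D_t)$ be the triple $(X',R,D)$ of Lemma 3, with $Y=Y_t$ and input

$$
X=\begin{cases}X_{t-1}&\text{if }\|X_{t-1}\|_F\le1,\\ 0&\text{otherwise (a \emph{reset}).}\end{cases}
$$

Until a reset occurs, this is Oja's algorithm started at $V$. It depends only on the data, not on $Z_0$. The resets ensure that Lemma 3 applies at every step, conditionally on $A_1,\dots,A_{t-1}$. Write $\mathbb E_{t-1}$ for this conditional expectation.

**Lemma 4** (the reference run stays close). *For $1\le t\le T$, we have $\mathbb E\exp(\theta_t\|X_t\|_F^2)\le e$.*

*Proof.* Write $X_t=\bar X+\Delta$ as in Lemma 3, and put $\xi=2\operatorname{tr}(\bar X^\top\Delta)$. Since $\|\bar X\|_F\le1$,

$$
\|X_t\|_F^2\le\|\bar X\|_F^2+\xi+\varepsilon_t^2,\qquad
|\xi|\le2\varepsilon_t\|\bar X\|_F,\qquad
\mathbb E_{t-1}\xi\le\varepsilon_t^2 .
$$

Hoeffding's lemma and $2\theta_t\varepsilon_t^2=u_t/2$ give

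$$
\mathbb E_{t-1}\exp(\theta_t\|X_t\|_F^2)\le\exp\Big(\big(1+\tfrac{u_t}2\big)\theta_t\|\bar X\|_F^2+\tfrac{u_t}2\Big). \tag{9}
$$

For $t=1$ we have $\bar X=0$, and the claim follows.

Let $t\ge2$. Whether or not a reset occurs, $\|\bar X\|_F\le q_t\|X_{t-1}\|_F$. By (S2), $\theta_t\le(1+u_t/6)\theta_{t-1}$. By (6),

$$q_t\big(1+\tfrac{u_t}2\big)\big(1+\tfrac{u_t}6\big)\le e^{(-\frac23+\frac12+\frac16)u_t}=1 .$$

So the exponent in (9) is at most $q_t\theta_{t-1}\|X_{t-1}\|_F^2+u_t/2$. Since $0<q_t<1$, Jensen's inequality, induction and (6) give

$$
\mathbb E\exp(\theta_t\|X_t\|_F^2)\le e^{u_t/2}\Big(\mathbb E\exp(\theta_{t-1}\|X_{t-1}\|_F^2)\Big)^{q_t}\le e^{u_t/2+q_t}\le e. \qquad∎
$$

Put $\mathcal R=R_T\cdots R_1$, $\mathcal D=D_T\cdots D_1$ and $\tau=\sum_{t=1}^Tu_t$.

**Lemma 5** (the diagonal blocks separate). $\ \mathbb E\big[\|\mathcal D\|\,\|\mathcal R^{-1}\|\big]\le d\,e^{-\tau/3}$.

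*Proof.* Let $(S_t,s_t)$ be either the sequence $(D_t,b_t)$ or the sequence $((R_t^{-1})^\top,a_t^{-1})$. In both cases $\|s_t\|\ge\frac12$. Expand $S_t^\top S_t$ around $s_t$. Lemma 3 and (7) give

$$
\|\mathbb E_{t-1}S_t^\top S_t\|\le\|s_t\|^2+\|s_t\|\varepsilon_t^2+\varepsilon_t^2
\le\|s_t\|^2(1+6\varepsilon_t^2)\le\|s_t\|^2e^{u_t/3}.
$$

Thus $\mathbb E_{t-1}\|S_tB\|_F^2\le\|s_t\|^2e^{u_t/3}\|B\|_F^2$ for any $B$ determined by $A_1,\dots,A_{t-1}$. Iterating from $B=I$ yields

$$
\mathbb E\|\mathcal D\|_F^2\le d\,e^{\tau/3}\prod_t\|b_t\|^2,\qquad
\mathbb E\|\mathcal R^{-1}\|_F^2\le d\,e^{\tau/3}\prod_t\|a_t^{-1}\|^2 .
$$

By Cauchy–Schwarz and (6), the expectation in the lemma is at most $d\,e^{\tau/3}\prod_tq_t\le d\,e^{-\tau/3}$. ∎

### 3.3 The random start

Write $Z_0=\binom{G_1}{G_2}$, where $G_1$ is $k\times k$. Define

$$K=\mathcal R^{-1}V^\top Y_T\cdots Y_1U,\qquad H=G_1+KG_2 .$$

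The matrix $K$ depends only on the data.

Suppose that no reset occurs. Then the identities (8) telescope, and $L(X_0)=I$, so

$$
Y_T\cdots Y_1=L(X_T)\begin{pmatrix}\mathcal R&\mathcal RK\\0&\mathcal D\end{pmatrix},
\qquad
Z_T=\begin{pmatrix}\mathcal RH\\X_T\mathcal RH+\mathcal DG_2\end{pmatrix}. \tag{10}
$$

The upper right block is $\mathcal RK$ because multiplication by $L(X_T)$ does not change the top block row. If $H$ is also invertible, then

$$
\boxed{\,W_T=X_T+\mathcal D\,G_2\,H^{-1}\,\mathcal R^{-1}.\,} \tag{11}
$$

Each of the following four events fails with probability at most $\delta/4$.

1. **No reset occurs.** By Lemma 4, Markov's inequality and (S3),
$$\sum_{t=1}^T\mathbb P(\|X_t\|_F>1)\le e\sum_{t=1}^Te^{-\theta_t}\le\delta/4 .$$

2. **$\|X_T\|_F^2\le\log(12/\delta)/\theta_T$.** By Lemma 4 and Markov's inequality, this fails with probability at most $e\delta/12$.

3. **$\|\mathcal D\|\,\|G_2\|_F\,\|\mathcal R^{-1}\|\le4d^2e^{-\tau/3}/\delta$.** The matrix $G_2$ is independent of the data, and $\mathbb E\|G_2\|_F\le d$. Apply Lemma 5 and Markov's inequality.

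4. **$H$ is invertible and $\|H^{-1}\|\le4k^{3/2}/\delta$.** Condition on the data and on $G_2$. The columns of $H$ are then independent Gaussian vectors with identity covariance and arbitrary means. Let $r_i$ be the distance from column $i$ to the span of the others. Given those others, choose a unit vector orthogonal to them. Its inner product with column $i$ is Gaussian with variance $1$, so it has density less than $1/2$. Hence $\mathbb P(r_i\le x)\le x$. With probability at least $1-\delta/4$, every $r_i$ therefore exceeds $\delta/(4k)$. In that case $H$ is invertible and row $i$ of $H^{-1}$ has length $1/r_i$, which gives the bound.

On the intersection of these events, (11) gives

$$
\|W_T\|_F\le\sqrt{\frac{\log(12/\delta)}{\theta_T}}+\frac{16\,d^2k^{3/2}}{\delta^2}\,e^{-\tau/3}.
$$

This implies (3) and proves Theorem 1. ∎

## 4. The two-phase schedule

**Proof of Corollary 2.** We check the three conditions of Theorem 1.

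*(S1).* Since $T_0\ge\ell\beta/\alpha$, every step size is at most $\alpha/(\rho\beta)$. By (4), this is at most $1/(2\|\Sigma\|)$.

*(S2).* The condition is trivial for $t\le T_0$. Note that $\beta\ge\alpha\ge8$, because $\rho\le2\|\Sigma\|$. For $t=T_0+i$ with $i\ge1$, we have $\eta_{t-1}\le\alpha/(\rho(\beta+i-1))$. Therefore

$$
\frac{\eta_{t-1}}{\eta_t}\le1+\frac1{\beta+i-1}\le1+\frac{\alpha}{6(\beta+i)}=1+\frac{\rho\eta_t}6 .
$$

*(S3).* We have $\theta_t=T_0/(m\ell)$ for $t\le T_0$, and $\theta_{T_0+i}=(\beta+i)/(m\alpha)$. Use $ye^{-y}\le e^{-y/2}$ for the first phase and comparison with an integral for the second. By (4),

$$
\sum_te^{-\theta_t}\le m\ell\,e^{-T_0/(2m\ell)}+m\alpha\,e^{-\beta/(m\alpha)}\le\frac\delta{200}+\frac\delta{200}.
$$

So Theorem 1 applies. Since $\rho\sum_{t\le T}\eta_t\ge\ell+\alpha\log\frac{\beta+n}{\beta+1}$ and $\alpha/3\ge1/2$, it gives

$$
\|W_T\|_F\le\sqrt{\frac{m\alpha\log(12/\delta)}{\beta+n}}
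+\Big(\frac{2d}\delta\Big)^4e^{-\ell/3}\sqrt{\frac{\beta+1}{\beta+n}} . \tag{12}
$$

By (4), we have $(2d/\delta)^4e^{-\ell/3}\le1$. Also, since $x\log(1/x)\le1$ for all $x>0$,

$$
m\alpha\log\frac{12}\delta\le m\alpha\log\frac{200m\alpha}\delta+m\alpha\log\frac1{m\alpha}\le\beta+1 .
$$

This proves (a). Under the hypothesis of (b), the second term of (12) is at most $\sqrt{m/(\beta+n)}$, and hence at most the first term. Since $\sqrt m=20M/\rho$, this proves (b). ∎

**Proof of Theorem A.** We have $\kappa\ge1$, $m\le400\kappa^2$ and $\|\Sigma\|/\rho\le\kappa$. So (4) holds with $\alpha=8$ and

$$
\beta=C_1\kappa^2\log\frac{2\kappa k}\delta,\qquad
\ell=C_2\log\frac{2d}\delta,\qquad
T_0\ge C_3\kappa^2\log^2\frac{2d\kappa}\delta ,
$$

where $C_1,C_2$ are sufficiently large universal constants and $C_3$ is sufficiently large in terms of them. In particular, the value of $T_0$ in Theorem A is allowed. Corollary 2(a) then gives, with probability at least $1-\delta$,

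$$
\operatorname{dist}(Q_T,V)\le2\sqrt{\frac{\beta+1}{\beta+T-T_0}}\le C\kappa\sqrt{\frac{\log(2\kappa k/\delta)}{T-T_0}} . \qquad∎
$$

**Remark.** The i.i.d. assumption was used only through $\mathbb E_{t-1}A_t=\Sigma$. All the results therefore hold for dependent symmetric matrices with this property and (1), provided $Z_0$ is independent of the whole sequence.
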